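\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\rma{{\mathbb R}_{\max}}
\def\1{\mathbf 1}

\title{Cycle time of stochastic max-plus linear systems\\ without independence or moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the max-plus recursion $x(n+1)=A(n)x(n)$, driven by random $d\times d$ matrices. Merlet determined when $\frac1n x(n)$ converges almost surely, for i.i.d.\ matrices whose finite entries are integrable.

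We give a necessary and sufficient condition for every stationary ergodic sequence, with no moment assumption. It rests on a decomposition of the system into at most $d$ random classes. For matrices modulated by a finite Markov chain, it reduces to a condition on a finite graph and to the integrability of two explicit variables.

We also show that Merlet's condition stays valid whenever past and future are qualitatively independent, and we extend it to convex topical maps.
\end{abstract}

\noindent{\bf Keywords:} law of large numbers; max-plus; products of random matrices; subadditivity; Markov modulation; topical maps.

\noindent{\bf AMS classification:} 60F15, 93C65, 37H15, 60J10.

\section{Introduction}
\subsection{Model}
The max-plus semiring is $\rma=\R\cup\{-\infty\}$, with $\max$ as addition and $+$ as multiplication. Products of matrices and vectors are taken in this semiring, so that $(AB)_{ij}=\max_k(A_{ik}+B_{kj})$. Sums, differences and multiplication by a real number keep their usual meaning. We write $[d]=\{1,\dots,d\}$, $\1=(1,\dots,1)$, and $\|\cdot\|$ for the supremum norm.

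Let $(A(n))$ be a stationary ergodic sequence in $\rma^{d\times d}$. We may assume that $A(n)=A\circ\theta^n$ for $n\in\Z$, where $(\Omega,\P,\theta)$ is an invertible ergodic system. A row is \emph{empty} if all its entries are $-\infty$, and we always assume that $A$ almost surely has no empty row. With $A(k,n)=A(k)\cdots A(n)$, the left and right products are
$$x(n)=A(n-1,0)\,0,\qquad y(n)=A(-1,-n)\,0,\qquad x(0)=y(0)=0.$$
Thus $x(n+1)=A(n)x(n)$ and $x(n)=y(n)\circ\theta^n$. The maps $z\mapsto A(n)z$ are non-expanding, so the choice of $0$ as initial condition is harmless. Such recursions describe timed event graphs and many queueing, transport and production networks~\cite{BCOQ}.

\subsection{Law of large numbers}
We say that $A$ \emph{has a cycle time} if $\frac1nx(n)$ converges almost surely in $\R^d$.

The largest coordinate was treated by Cohen~\cite{Cohen} and the smallest by Vincent~\cite{Vincent}. Baccelli~\cite{Baccelli} and Baccelli and Liu~\cite{BaccelliLiu} obtained the cycle time under assumptions on the positions of the finite entries. Bousch and Mairesse~\cite{BM} proved that $\frac1ny(n)$ converges almost surely when $A0$ is integrable. Under the stronger assumption
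\begin{equation}\label{eqI}
\E\max_{A_{ij}\ne-\infty}|A_{ij}|<\infty,
\end{equation}
they showed that the cycle time exists if and only if this limit is deterministic.

The closest result is that of Merlet~\cite[Theorem~2.4]{Merlet}, which extends work of Hong. For i.i.d.\ matrices satisfying~(\ref{eqI}), the cycle time exists if and only if some explicit submatrices have no empty row. Merlet shows by examples that this statement fails if either hypothesis is dropped. For dependent sequences he gives a necessary condition and a sufficient one. The latter assumes the law of large numbers on certain irreducible blocks, and is checked in further special cases in~\cite{MerletLLN}. We know of no later improvement.

Our main result, Theorem~\ref{thMain}, removes both hypotheses. The strongly connected components used in earlier work are replaced by random classes, which determine the limit of the right products (Theorem~\ref{thRight}). The cycle time exists if and only if no class is a \emph{trap} and two linear growth bounds hold. Theorem~\ref{thSep} and Corollary~\ref{corMarkov} turn this into a finite criterion for Markov-modulated sequences and for a class that strictly contains the i.i.d.\ ones. Theorem~\ref{thConvex} extends Merlet's theorem to nonlinear convex maps; there we keep an assumption like~(\ref{eqI}).

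Section~\ref{secRes} contains the statements, and examples showing that the general condition cannot be simplified in the obvious ways. Section~\ref{secProofs} contains the proofs, which do not rely on~\cite{BM} or~\cite{Merlet}.

\section{Results}\label{secRes}
\subsection{Theorems}
Below, $M$ is any random matrix on $\Omega$, possibly with empty rows. We set $M(n)=M\circ\theta^n$ and write $x^M,y^M$ for its products. The \emph{exponents}
$$\gamma(M)=\limsup_n\frac1n\max_ix^M_i(n),\qquad\gamma_b(M)=\liminf_n\frac1n\min_ix^M_i(n)$$
are almost surely constant in $[-\infty,+\infty]$ (Section~\ref{secSub}). If $\max_{ij}M_{ij}^+$ is integrable, $\gamma(M)$ is the usual top Lyapunov exponent. A random variable or vector $u$ is \emph{tempered} if $\frac1nu\circ\theta^n\to0$ a.s.

\begin{defi}[Paths and classes]\
\begin{enumerate}[i)]
\item A \emph{path} from $i$ at time $m$ is a finite or infinite sequence $i=i_0,i_1,\dots$ with $M_{i_ki_{k+1}}(m-k-1)>-\infty$. It visits $i_k$ at time $m-k$, and its weight is the sum of these entries. So $y_i^M(n)$ is the largest weight of a path of length $n$ from $i$ at time $0$.
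\item A \emph{random set} is a measurable map $S$ from $\Omega$ to the subsets of $[d]$, up to null sets. Its value at time $n$ is $S(n)=S\circ\theta^n$. The matrix $M^S$ has entries $M_{ij}$ for $i\in S(1)$, $j\in S(0)$, and $-\infty$ elsewhere.
\item $S$ is \emph{closed} for $M$ if, a.s., $i\in S(1)$ and $M_{ij}>-\infty$ imply $j\in S(0)$. It is \emph{viable} if, a.s., for every $i\in S(1)$ some $j\in S(0)$ has $M_{ij}>-\infty$.
\item A nonempty viable set $C$ is \emph{irreducible} if $\emptyset$ and $C$ are its only random subsets closed for $M^C$. A \emph{class} is a maximal irreducible set.
\item As in~\cite{Merlet}, $\G(M)$ is the graph on $[d]$ with an arc $(i,j)$ whenever $\P(M_{ij}>-\infty)>0$. We abbreviate ``strongly connected component'' to s.c.c., and write $i\to c$ if the s.c.c.\ $c$ contains $i$ or is reachable from it.
\end{enumerate}
\end{defi}

The classes depend on the positions of the finite entries, not on their values.

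\begin{theo}[Right products]\label{thRight}
There are at most $d$ classes. They are disjoint, every irreducible set lies in one of them, and each of them lies in one s.c.c.\ of $\G(M)$.

If $\gamma(M)<+\infty$, then $\frac1ny^M(n)$ converges in probability in $\rma^d$ to the random vector $L(M)$ given by
\begin{equation}\label{eqL}
L_i(M)=\max\left\{\gamma(M^C):\text{ some path from $i$ at time $0$ visits the class }C\right\},
\end{equation}
where $\max\emptyset=-\infty$. The convergence is almost sure if $\max_{ij}M_{ij}^+$ is integrable.
\end{theo}

\begin{defi}[Reduced matrix and traps]
Set
$$\chi_i=\max_{i\to c}\gamma(A^c),\qquad A^*_{ij}=\begin{cases}A_{ij}&\text{if }\chi_i=\chi_j,\\-\infty&\text{otherwise,}\end{cases}$$
where $c$ runs over the s.c.c.\ of $\G(A)$. We write $x^*,y^*$ for the products of $A^*$. The sets on which $\chi$ takes a given value are the \emph{levels}. Each class $C$ of $A$ lies in one level, whose value we denote by $\chi_C$. A \emph{trap} is a class $C$ that is closed for $A^*$ and satisfies $\gamma(A^C)<\chi_C$.
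\end{defi}

The vector $\chi$ is the formula of Baccelli and Merlet for the cycle time. Merlet's submatrix $A^{\{c\}}$ is indexed by the nodes that are reachable from $c$ and lie in its level. His condition therefore says exactly that \emph{$A^*$ has no empty row}.

\begin{theo}[General case]\label{thMain}
For every stationary ergodic sequence with no empty row, the following are equivalent.
\begin{enumerate}[(a)]
\item $A$ has a cycle time.
\item There is no trap, $\gamma(A)<+\infty$ and $\gamma_b(A^*)>-\infty$.
\item There is no trap, and for some tempered random vector $u\in\R^d$ both
$$\max_{ij}\,(A_{ij}+u_j-u_i\circ\theta)^+\qquad\text{and}\qquad A^*u-u\circ\theta$$
are integrable.
\end{enumerate}
The cycle time is then $\chi$.
\end{theo}

Under~(\ref{eqI}), the two bounds in (b) reduce to Merlet's condition. Traps are thus exactly what his condition misses for dependent sequences. They can be read on a graph as soon as the past acts on the future through a discrete variable, in the following weak sense.

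\begin{defi}[Separation]
Let $\xi$ be a random variable with values in a finite or countable set $\Sigma$, each value having positive probability. Set $\xi_n=\xi\circ\theta^n$ and
$$\F^-=\sigma(\xi_n,A(n-1):n\le0),\qquad\F^+=\sigma(\xi_n,A(n):n\ge0).$$
We say that $\xi$ \emph{separates} $A$ if $\P(F^-\cap F^+)>0$ whenever $F^-\in\F^-$ and $F^+\in\F^+$ have positive probability and lie in the same set $\{\xi_0=s\}$. If a constant separates $A$, past and future are \emph{qualitatively independent}.

The graph $\G_\xi$ has nodes $\Sigma\times[d]$, and an arc from $(s,i)$ to $(t,j)$ whenever $\P(\xi_1=s,\ \xi_0=t,\ A^*_{ij}>-\infty)>0$. A set $c$ of nodes is identified with the random set $\{i:(\xi,i)\in c\}$. A s.c.c.\ is \emph{final} if no arc leaves it.
\end{defi}

\begin{theo}[Separated case]\label{thSep}
If $\xi$ separates $A$, then in (b) and (c) the absence of traps can be replaced by the condition
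\begin{equation}\label{eqF}
\gamma(A^c)=\chi_c\quad\text{for every final s.c.c.\ $c$ of }\G_\xi.
\end{equation}
If past and future are qualitatively independent, it can be omitted.
\end{theo}

We say that $A$ is \emph{modulated} by $\xi$ if $(\xi_n)$ is a Markov chain and, given this chain, the $A(n)$ are independent, with laws depending only on $(\xi_n,\xi_{n+1})$. Then $\F^-$ and $\F^+$ are independent given $\xi_0$, so $\xi$ separates $A$.

\begin{coro}[Markov and independent cases]\label{corMarkov}\
\begin{enumerate}
\item If $A$ is modulated by a finite chain, it has a cycle time if and only if $\max_{ij}A^+_{ij}$ and $A^*0$ are integrable and~(\ref{eqF}) holds.
\item If the $A(n)$ are i.i.d., $A$ has a cycle time if and only if $\max_{ij}A^+_{ij}$ and $A^*0$ are integrable.
\item If past and future are qualitatively independent and~(\ref{eqI}) holds, $A$ has a cycle time if and only if $A^*$ has no empty row.
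\end{enumerate}
\end{coro}

Each item contains Merlet's theorem. In item~2, sufficiency was already noted in the remark following~\cite[Theorem~2.4]{Merlet}, and necessity is the new part.

\medskip
We finally drop linearity. A map $f:\R^d\to\R^d$ is \emph{topical} if it is order preserving and $f(z+t\1)=f(z)+t\1$. If its coordinates are also convex, Legendre duality gives (see~\cite{AG})
$$f_i(z)=\max_p\left(r_i(p)+p\cdot z\right),$$
where $p$ runs over the probability vectors on $[d]$ and $r_i$ is upper semicontinuous with values in $\rma$. Set
$$\hat f(z)=\lim_{t\to+\infty}\tfrac1tf(tz),\qquad\rho(f)=\sup_z\|f(z)-\hat f(z)\|.$$
Then $\hat f_i(z)=\sup\{p\cdot z:r_i(p)>-\infty\}$ and $f(z+z')\le f(z)+\hat f(z')$. For nonempty $I\subset[d]$, define $f^I:\rma^I\to\rma^I$ by restricting the maximum to the $p$ supported in $I$, with $0\cdot(-\infty)=0$.

Examples with $\rho(f)<\infty$ are max-plus matrices with no empty row, Bellman operators of Markov decision processes with bounded rewards, and nonnegative matrices with no zero row in logarithmic coordinates.

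Let $f(n)$ be a stationary ergodic sequence of such maps. We write it $(f_n)$ from now on, and set $x(n)=f_{n-1}\circ\dots\circ f_0(0)$ and $y(n)=f_{-1}\circ\dots\circ f_{-n}(0)$. When $\E\rho(f_0)<\infty$, Kingman's theorem defines the constants
$$\gamma^I=\lim_n\frac1n\max_{i\in I}\left(f^I_{-1}\circ\dots\circ f^I_{-n}(0)\right)_i .$$
Call a deterministic $w\in\R^d$ \emph{admissible} if $\hat f_0(w)\le w$ a.s.\ and $\max_{i\in I}w_i\ge\gamma^I$ for every $I$.

\begin{theo}[Convex case]\label{thConvex}
Assume that $\E\rho(f_0)<\infty$.
\begin{enumerate}
\item $\frac1ny(n)$ converges a.s.\ to a bounded random vector $L$, and $\frac1nx(n)-L\circ\theta^n\to0$ a.s.
\item There is a least admissible vector $\chi$.
\item If the $f_n$ are i.i.d., or if their past and future are qualitatively independent, then $\frac1nx(n)$ converges a.s.\ if and only if $\hat f_0(\chi)=\chi$ a.s. The limit is then $\chi$.
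\end{enumerate}
\end{theo}

\begin{rem}
For max-plus matrices satisfying~(\ref{eqI}), the two definitions of $\chi$ agree by Theorem~\ref{thRight}, and $\hat f_0(\chi)=\chi$ is Merlet's condition. Item~1 then shows that the limit points of $\frac1nx(n)$ are the finitely many values taken by~(\ref{eqL}) with positive probability.

Item~1 is the analogue for convex maps of the results of~\cite{BM} on uniformly topical maps. For a deterministic map, the existence of the limit is known (see~\cite{Renault}). Describing a gain as a least superharmonic vector is a classical idea in Markov decision theory~\cite{DF}.
\end{rem}

\subsection{Examples}
The first two examples refine Example~1 of~\cite{Merlet}. The third concerns the growth bounds.

\begin{ex}[Marginals of bounded order do not decide]
Fix $k\ge1$ and $0<\varepsilon<1/(k+1)$. Let $(\phi_n)$ be the stationary $k$-step Markov chain on $\{-1,1\}$ with
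$$\P(\phi_0=a_0,\dots,\phi_k=a_k)=2^{-k-1}\left(1+\varepsilon(a_0+\dots+a_k)\right).$$
Index the coordinates by $\pm1$. Set $A_{ij}(n)=j$ if $i=\phi_n\phi_{n+1}j$, and $A_{ij}(n)=-\infty$ otherwise. The classes are $\{\phi_0\}$ and $\{-\phi_0\}$, with exponents $\varepsilon$ and $-\varepsilon$. Since $\G(A)$ is strongly connected, $A^*=A$ and the second class is a trap. So there is no cycle time.

Adding the probabilities of $a$ and $-a$ shows that any $k$ consecutive matrices are independent. The i.i.d.\ sequence with the same marginal does have a cycle time, by Corollary~\ref{corMarkov}. Hence no criterion based on the law of $k$ consecutive matrices can cover all stationary sequences.
\end{ex}

\begin{ex}[Qualitative independence is sharp for Markov chains]
Let $(\eta_n)$ be a stationary irreducible chain on a finite set $\Sigma$, and let $A(n)=a(\eta_n)$. If all transitions have positive probability, past and future are qualitatively independent, and Merlet's condition is sufficient for every $a$.

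Suppose instead that some transition is forbidden. Index the coordinates by $\Sigma\times\{0,1\}$. Give row $(s,b)$ of $a(t)$ a single finite entry, equal to $b$. Put it in column $(t,b)$ if the transition from $t$ to $s$ is allowed, and in column $(t,1-b)$ otherwise. Then $\G(A)$ is strongly connected, so Merlet's condition holds. But $\{(\eta_0,b)\}$ is a closed class with exponent $b$, and for $b=0$ it is a trap.
\end{ex}

\begin{ex}[Infinite modulating chains]
Take a stationary renewal process on $\Z$ whose gaps have finite mean and infinite variance. Let $T_n$ be the length of the gap containing $n$, and $\alpha_n\ge0$ the time since the last renewal. Then $(T_n,\alpha_n)$ is a countable Markov chain, and $T_0$ is tempered but not integrable.

With $d=1$, $u=(-1)^{\alpha_0}T_0$ and $A=u\circ\theta-u$, the cycle time exists although $A^+$ is not integrable. So the vector $u$ is needed in (c).

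Nor can integrability be replaced by temperedness. Let
$$A(n)=\begin{pmatrix}0&-\infty&-\infty\\a_n&b_n&0\\-\infty&-\infty&-1\end{pmatrix},\qquad(a_n,b_n)=\begin{cases}(0,-\infty)&\text{if }\alpha_n=0,\\(-\infty,-T_n)&\text{otherwise.}\end{cases}$$
Here $\chi=(0,0,-1)$ and the classes are $\{1\}$ and $\{3\}$, so there is no trap. Moreover $A0$ is bounded and $A^*0$ is tempered. But $x_2^*=-T(T-1)$ at the end of a gap of length $T$. By the Borel--Cantelli lemma, $\gamma_b(A^*)=-\infty$, and there is no cycle time.
\end{ex}

\section{Proofs}\label{secProofs}
\subsection{Exponents, classes and right products}
\subsubsection{Subadditivity without moments}\label{secSub}
The last assertion of the next lemma is due to Tanny~\cite{Tanny}. See~\cite{Derriennic} for the additive theory without integrability.

\begin{lem}\label{lemSub}
Let $(s_n)_{n\ge1}$ be $\rma$-valued random variables with $s_{n+m}\le s_n+s_m\circ\theta^n$. Then $\beta=\limsup s_n/n$ is a.s.\ constant. If $\beta<+\infty$, then $s_n/n\to\beta$ in probability. In particular, a finite variable $g\ge0$ with $g\circ\theta^n=O(n)$ a.s.\ is tempered.
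\end{lem}
\begin{proof}
Since $s_{n+1}\le s_1+s_n\circ\theta$, we have $\beta\le\beta\circ\theta$, so $\beta$ is constant. The case $\beta=-\infty$ is clear, so let $\beta$ be finite. The probability of $E=\{\forall n,\ s_n\le Kn\}$ tends to $1$ as $K\to\infty$. Fix $K>0$ with $\P(E)>0$, and let $\tau_k$ be the return times to $E$.

The sequence $(s_{\tau_k})$ is subadditive over the induced system, which is ergodic. Also $s_{\tau_1}^+\le K\tau_1$ is integrable on $E$, by Kac's formula. By the theorems of Kingman and Birkhoff, $s_{\tau_k}/\tau_k$ converges a.s.\ on $E$, and $\tau_{k+1}/\tau_k\to1$. For $\tau_k\le n<\tau_{k+1}$ we have $s_n\le s_{\tau_k}+K(n-\tau_k)$, so the limit is $\beta$. Thus $|s_n/n-\beta|$, multiplied by the indicator of $E\cap\theta^{-n}E$, tends to $0$ a.s. Hence
$$\limsup_n\P(|s_n/n-\beta|>\varepsilon)\le2(1-\P(E)),$$
and we let $K\to\infty$.

For the last assertion, take $s_n=g\circ\theta^n-g$. Then $s_n/n\to0$ in probability, so $\beta=0$.
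\end{proof}

The lemma applies to $\max_ix_i^M(n)$. It applies to $-\min_ix_i^M(n)$ if $M$ a.s.\ has no empty row; otherwise $\gamma_b(M)=-\infty$ by recurrence. So both exponents are constant. Since $x^M(n)$ and $y^M(n)$ have the same law,
\begin{equation}\label{eqmax}
\gamma(M)<+\infty\quad\Longrightarrow\quad\tfrac1n\max_iy_i^M(n)\to\gamma(M)\ \text{ in probability.}
\end{equation}

\begin{lem}\label{lemSplit}
If $\gamma(M)<+\infty$ and $S$ is closed for $M$, then $\gamma(M)=\max(\gamma(M^S),\gamma(M^{[d]\setminus S}))$.
\end{lem}
\begin{proof}
Let $\gamma'$ be the right side. Clearly $\gamma'\le\gamma(M)$. A path of length $2n$ has its first half outside $S$ or its second half inside $S$. Bounding the weight of each half by~(\ref{eqmax}) gives $2\gamma(M)\le\gamma'+\gamma(M)$. So $\gamma(M)\le\gamma'$.
\end{proof}

\subsubsection{Construction of the classes}
Minimal closed random sets are familiar from Markov chains in random environments~\cite{Nawrotzki,Orey}. Here we also need the classes that are not closed.

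If $V$ is viable, then $V(1)\ne\emptyset$ implies $V(0)\ne\emptyset$. So $V$ is either a.s.\ empty or a.s.\ nonempty. A subset of $V$ that is closed for $M^V$ is itself viable.

\begin{lem}\label{lemMin}
A nonempty viable set $V$ contains a minimal nonempty set closed for $M^V$. Such a set is irreducible.
\end{lem}
\begin{proof}
Let $S_1=V$. Among the nonempty subsets $S$ of $S_k$ closed for $M^V$, choose $S_{k+1}$ so as to minimise $\E|S|$ up to $1/k$. The intersection $C$ of the $S_k$ is closed, and it is nonempty because $[d]$ is finite. A nonempty closed $S\subset C$ satisfies $\E|C|\le\E|S|+1/k$ for all $k$, so $S=C$. Finally, a subset of $C$ closed for $M^C$ is closed for $M^V$, so $C$ is irreducible.
\end{proof}

Start from $W_0=[d]$. Let $V_k$ be the random set of those $i$ from which an infinite path starts at time $0$ and stays in $W_{k-1}$. It is measurable by K\"onig's lemma, and it is viable. If it is empty, stop. Otherwise let $C_k\subset V_k$ be given by Lemma~\ref{lemMin}, and set $W_k=V_k\setminus C_k$. The $C_k$ are disjoint and a.s.\ nonempty, so there are at most $d$ of them.

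Let $C$ be an irreducible set contained in $W_{k-1}$. Viability gives $C\subset V_k$. The set $C\cap C_k$ is closed for $M^C$, so $C\subset C_k$ or $C\subset W_k$. By induction, every irreducible set lies in some $C_k$. Hence the $C_k$ are the classes.

Let $C$ be a class and $\P(i\in C)>0$. The nodes of $C$ that are reachable from $i$ in $\G(M)$ form a nonempty set closed for $M^C$, hence all of $C$. So $C$ lies in one s.c.c. This proves the first part of Theorem~\ref{thRight}.

Suppose now that $\gamma(M)<+\infty$. The set $W_{k-1}\setminus V_k$ is closed for $M^{W_{k-1}}$ and contains no infinite path. By K\"onig's lemma and~(\ref{eqmax}), its exponent is $-\infty$. The set $C_k$ is closed for $M^{V_k}$. Repeated use of Lemma~\ref{lemSplit} therefore gives
\begin{equation}\label{eqdec}
\gamma(M)=\max_{C\text{ class}}\gamma(M^C).
\end{equation}
This is a random version of the decomposition theorem of Baccelli and Liu~\cite{Baccelli,BaccelliLiu}.

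\subsubsection{Formula for the limit}
The next lemma is a form of the convergence theorem of~\cite{BM}. Our proof adapts the covering argument of Katznelson and Weiss~\cite{KW} and Steele~\cite{Steele}.

\begin{lem}\label{lemNeg}
If all entries of $B$ are nonpositive, then $\frac1ny^B(n)$ converges a.s.\ in $\rma^d$. The limit $\ell$ does not increase along paths: $B_{ij}(-1)>-\infty$ implies $\ell_i\ge\ell_j\circ\theta^{-1}$.
\end{lem}
\begin{proof}
Write $y=y^B$ and $\ell=\liminf y(n)/n$. The stated monotonicity of $\ell$ follows from $y_i(n+1)\ge B_{ij}(-1)+y_j(n)\circ\theta^{-1}$.

Let $\hat B$ be obtained from $B$ by replacing each finite entry with $0$. Fix $\kappa,\varepsilon>0$ and set $w_i=\max(\ell_i,-\kappa)+\varepsilon$. Then
\begin{equation}\label{eqtwo}
\hat B(-1)(w\circ\theta^{-1})\le w,\qquad B(-1,-m)z\le y(m)+\hat B(-1,-m)z\quad\text{for all }z.
\end{equation}
Let $G_N$ be the event that for each $i$ there is $m\in[1,N]$ with $y_i(m)\le mw_i$. Then $\P(G_N)\to1$. Let $b_n$ be the number of $k\in[0,n)$ with $\theta^{-k}\omega\notin G_N$. We claim that
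$$y(n)\le nw+\kappa(N+b_n)\1.$$

This holds for $n\le N$, since $y(n)\le0$. Let $n>N$ and fix $i$. On $G_N$, choose $m$ as in the definition of $G_N$. Off $G_N$, take $m=1$. In both cases $y_i(m)\le mw_i+\kappa b_1$. Apply~(\ref{eqtwo}) with $z=y(n-m)\circ\theta^{-m}$ and use the induction hypothesis:
$$y_i(n)\le mw_i+\kappa b_1+(n-m)w_i+\kappa(N+b_{n-m}\circ\theta^{-m}).$$
Since $b_1+b_{n-m}\circ\theta^{-m}\le b_n$, the claim follows.

Birkhoff's theorem now gives $\limsup y(n)/n\le w+\kappa(1-\P(G_N))\1$. Let $N\to\infty$, then $\varepsilon\to0$ and $\kappa\to\infty$.
\end{proof}

If $\max_{ij}M_{ij}^+$ is integrable, subtract it from every entry. Lemma~\ref{lemNeg} and Birkhoff's theorem then give the almost sure convergence of $\frac1ny^M(n)$.

In general, take a real $a>\gamma(M)$ and set
$$h_j=\sup_{n\ge0}\left(\max_iM(n-1,0)_{ij}-na\right),\qquad B_{ij}=M_{ij}+h_i\circ\theta-h_j-a,$$
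where the term $n=0$ is $0$. Then $h$ is finite and $B\le0$. The terms in $h$ telescope along paths. So $y^M(n)$ and $y^B(n)+na\1$ differ by at most $\|h\|+\|h\|\circ\theta^{-n}$, which is $o(n)$ in probability. Hence $\frac1ny^M(n)$ converges in probability to a vector $L(M)$ that does not increase along paths. By~(\ref{eqmax}),
\begin{equation}\label{eqclosed}
\gamma(M^S)=\max_{i\in S}L_i(M)\quad\text{a.s., for every $S$ closed for }M.
\end{equation}

It remains to show that $L(M)$ equals the right side $\Lambda$ of~(\ref{eqL}). Let $C$ be a class. The set $\{i\in C:L_i(M^C)<\gamma(M^C)\}$ is closed for $M^C$, and it differs from $C$ by~(\ref{eqclosed}). So it is empty, and $L_i(M)\ge\gamma(M^C)$ on $C$. Monotonicity along paths gives $L(M)\ge\Lambda$.

Conversely, for rational $q$, the set $S=\{i:\Lambda_i\le q\}$ is closed for $M$. A class of $M^S$ is an irreducible set for $M$ contained in $S$. It lies in a class of $M$ that meets $S$, so its exponent is at most $q$. By~(\ref{eqdec}) and~(\ref{eqclosed}), $L_i(M)\le q$ on $S$. Thus $L(M)\le\Lambda$, and Theorem~\ref{thRight} is proved.

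\subsubsection{Traps}
Assume that $\gamma(A)<+\infty$. Since each class lies in one s.c.c., formula~(\ref{eqL}) gives $L(A^*)\le L(A)\le\chi$. The set $\{j:\chi_j\le\chi_i\}$ is closed for $A$, so~(\ref{eqclosed}) yields
\begin{equation}\label{equp}
\limsup_n\tfrac1nx(n)\le\chi\quad\text{a.s.}
\end{equation}

\begin{lem}\label{lemTrap}
Assume that $\gamma(A)<+\infty$ and that $A^*$ has no empty row. Then there is no trap if and only if $L(A^*)=\chi$ a.s.
\end{lem}
\begin{proof}
For a random set $C$ inside a level, $A^C=(A^*)^C$. If $L(A^*)=\chi$, then~(\ref{eqclosed}) applied to $A^*$ excludes traps.

Otherwise, for some level $I$, the set $S=\{i\in I:L_i(A^*)<\chi_i\}$ is nonempty with positive probability. It is closed for $A^*$, hence viable. By Lemma~\ref{lemMin}, it contains an irreducible set $C$ closed for $A^*$. The class $C'$ containing $C$ lies in $I$, so $C$ is closed for $A^{C'}$, and $C=C'$. By~(\ref{eqclosed}), $\gamma(A^C)<\chi_C$. So $C$ is a trap.
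\end{proof}

\subsection{Necessary conditions}\label{secNec}
Assume (a) in Theorem~\ref{thMain}, and let $\ell$ be the limit.

\subsubsection{The limit is $\chi$ and (b) holds}
Non-expansiveness gives $\|x(n+1)-x(n)\circ\theta\|\le\|x(1)\|$. So $\ell$ is invariant, hence deterministic. It follows that $\gamma(A)<+\infty$ and $L(A)=\ell$. Then $\ell_i\ge\ell_j$ along the arcs of $\G(A)$, and $\gamma(A^c)\le\max_{j\in c}\ell_j$ for every s.c.c.\ $c$. Thus $\ell\ge\chi$, and~(\ref{equp}) gives $\ell=\chi$.

We have $A_{ij}(n)\le x_i(n+1)-x_j(n)=O(n)$. By Lemma~\ref{lemSub}, $\max_{ij}A^+_{ij}$ is tempered. Hence, if $\chi_j<\chi_i$,
$$A_{ij}(n)+x_j(n)\le n\chi_j+o(n)<x_i(n+1)\quad\text{for large }n.$$
If $\chi_j>\chi_i$, then $A_{ij}=-\infty$ a.s. So the event $\Omega_N$ that $x(n+1)=A^*(n)x(n)$ for all $n\ge N$ has probability tending to $1$. On $\Omega_N$, the vectors $x^*(n)\circ\theta^N$ and $x(N+n)$ differ by at most $\|x(N)\|$. Therefore $\P(\frac1nx^*(n)\to\chi)\ge\P(\Omega_N)$ for every $N$, that is,
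\begin{equation}\label{eqstar}
\tfrac1nx^*(n)\to\chi\quad\text{a.s.}
\end{equation}
In particular $\gamma_b(A^*)>-\infty$, $A^*$ has no empty row, and $L(A^*)=\chi$. By Lemma~\ref{lemTrap} there is no trap, which proves (b).

\subsubsection{Construction of the vector $u$}
By~(\ref{eqstar}), the event $E=\{\forall n,\ \|x^*(n)\|\le Kn\}$ has positive probability for some $K$. Let $k=\min\{l\ge0:\theta^{-l}\omega\in E\}$ and $v=y^*(k)$, so that $\|v\|\le Kk$. Since $k\circ\theta\le k+1$, Lemma~\ref{lemSub} shows that $k$ and $v$ are tempered.

If $\theta\omega\notin E$, then $v\circ\theta=A^*v$. If $\theta\omega\in E$, then $v\circ\theta=0$ and $\|A^*v\|\le K(k+1)$. By Kac's formula, $k+1$ has integral $1$ on $\theta^{-1}E$. So $A^*v-v\circ\theta$ is integrable.

It remains to control the entries between different levels. The variable $g=\max_{ij}(A_{ij}+v_j-v_i\circ\theta)^+$ is tempered, so
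$$H=\sup_{n\ge0}\,(g\circ\theta^{n-1}-n)$$
is finite and nonnegative, and $g\le H\circ\theta\le H+1$. By Lemma~\ref{lemSub}, $H$ is tempered. The variable $\varphi=H\circ\theta-H$ is bounded above and its Birkhoff averages tend to $0$, so it is integrable.

Let $\nu_i$ be the number of $j$ with $\chi_j<\chi_i$, and set $u_i=v_i+\nu_iH$. This vector is tempered, and
$$(A^*u-u\circ\theta)_i=(A^*v-v\circ\theta)_i-\nu_i\varphi$$
is integrable. This quantity bounds $A_{ij}+u_j-u_i\circ\theta$ from above when $\chi_j=\chi_i$. When $\chi_j<\chi_i$, we have $\nu_i\ge\nu_j+1$, so
$$A_{ij}+u_j-u_i\circ\theta\le g-H\circ\theta-\nu_j\varphi\le d|\varphi|.$$
The other entries are $-\infty$. This proves (c).

\subsection{Sufficient conditions}\label{secSuff}
Assume (c), and set $\tilde A_{ij}=A_{ij}+u_j-u_i\circ\theta$. Then
$$x^{\tilde A}(n)=A(n-1,0)u-u\circ\theta^n=x(n)+o(n).$$
Since $\max_ix_i^{\tilde A}(n)\le\sum_{l<n}\max_{ij}\tilde A^+_{ij}(l)$, Birkhoff's theorem gives $\gamma(A)<+\infty$. In the same way,
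$$\|x^*(n)\|\le\sum_{l<n}\|A^*u-u\circ\theta\|\circ\theta^l+o(n),$$
so $\gamma_b(A^*)>-\infty$. Thus (b) holds.

Assume (b). Then $A^*$ has no empty row. Since $x^*(n)\le x(n)$, inequality~(\ref{equp}) shows that $\chi$ is finite. By Lemma~\ref{lemTrap}, $\frac1ny^*(n)\to\chi$ in probability, and so does $\frac1nx^*(n)$.

Let $I$ be a level, with value $\lambda$. As $A^*$ is block diagonal, $s_n=-\min_{i\in I}x_i^*(n)$ is subadditive. Moreover $\limsup s_n/n\le-\gamma_b(A^*)<+\infty$, and $s_n/n\to-\lambda$ in probability. By Lemma~\ref{lemSub}, $\limsup s_n/n=-\lambda$ a.s. Hence
$$\liminf_n\tfrac1nx(n)\ge\liminf_n\tfrac1nx^*(n)\ge\chi\quad\text{a.s.}$$
Together with~(\ref{equp}), this gives (a) and completes the proof of Theorem~\ref{thMain}.

\subsection{Markov and independent cases}
\begin{proof}[Proof of Theorem~\ref{thSep}]
The remaining parts of (b), or of (c), imply that $\gamma(A)<+\infty$ and that $A^*$ has no empty row. By Lemma~\ref{lemTrap}, it suffices to show that~(\ref{eqF}) is then equivalent to $L=\chi$, where $L=L(A^*)$. A final s.c.c.\ of $\G_\xi$ lies in one level and is closed for $A^*$. So $L=\chi$ implies~(\ref{eqF}), by~(\ref{eqclosed}).

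Conversely, fix a level $I$. Since $L$ does not increase along paths and no row is empty, $\beta=\min_{i\in I}L_i$ satisfies $\beta\circ\theta\ge\beta$. So $\beta$ is constant. The set $S=\{i\in I:L_i=\beta\}$ is closed for $A^*$ and is $\F^-$-measurable.

\emph{The future can select a point of $S$.} Let $i_n$ be the first index in $I$ that minimises $x_i^*(n)$. Let $j_n$ be the first index with $A^*(n-1,0)_{i_nj_n}>-\infty$. Both are $\F^+$-measurable. By stationarity, $\P(i_n\in S(n))$ is the probability that the first minimiser of $y^*(n)$ in $I$ lies in $S$. This tends to $1$, since $\frac1ny^*(n)\to L$ in probability. As $S$ is closed, $\P(j_n\in S)\to1$.

Along some deterministic subsequence, a.s.\ $j_n\in S$ eventually. Let $J$ be the smallest value taken infinitely often along this subsequence. Then $J$ is $\F^+$-measurable and $J\in S$ a.s.

\emph{A closed set of nodes.} Let $Q$ be the set of $(t,j)$ such that $j\in S$ a.s.\ on $\{\xi_0=t\}$. Choose $(t,j)$ with $\P(\xi_0=t,J=j)>0$. This future event is a.s.\ disjoint from the past event $\{\xi_0=t,\ j\notin S\}$. By separation the latter is null, so $Q\ne\emptyset$.

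Next let $(s,i)\in Q$ have an arc to $(t,j)$. The future event $\{\xi_1=s,\ \xi_0=t,\ A^*_{ij}>-\infty\}$ has positive probability. On it, a.s.\ $i\in S(1)$, hence $j\in S$. By separation again, $(t,j)\in Q$. So no arc leaves $Q$.

Therefore $Q$ contains a final s.c.c.\ $c$. This is clear if $\Sigma$ is finite. In general, apply the argument of Lemma~\ref{lemMin} to the nonempty subsets of $Q$ that no arc leaves: a minimal one is a final s.c.c. By~(\ref{eqclosed}), $\gamma(A^c)=\beta$. So~(\ref{eqF}) gives $\beta=\chi_c$. As $L\le\chi$, we get $L=\chi$ on $I$.

Finally, let $\xi$ be constant, so that $\G_\xi=\G(A^*)$, and let $c$ be final. Some s.c.c.\ $c'$ reachable from $c$ in $\G(A)$ has $\gamma(A^{c'})=\chi_c$. Along a route from $c$ to $c'$, the value of $\chi$ stays equal to $\chi_c$, so the route lies in $\G(A^*)$. Hence $c'=c$, and~(\ref{eqF}) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMarkov}]
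In all three items, sufficiency follows from Theorem~\ref{thSep} and (c) with $u=0$. The necessity of~(\ref{eqF}), and of the condition in item~3, follows from Theorem~\ref{thSep} and (b). It remains to prove integrability in item~1, of which item~2 is the case of a constant chain.

Let $g=\max_{ij}A^+_{ij}+\|A^*0\|$. We have $\|A^*(n)0\|\le\|x^*(n+1)\|+\|x^*(n)\|$, so Section~\ref{secNec} shows that $g\circ\theta^n=O(n)$ a.s. Fix $(t,s)$ with $\pi=\P(\xi_0=t,\xi_1=s)>0$. Let $n_k$ be the successive times $n\ge0$ at which $(\xi_n,\xi_{n+1})=(t,s)$. Then $n_k\sim k/\pi$, so the i.i.d.\ variables $g\circ\theta^{n_k}$ are $O(k)$ a.s. By the Borel--Cantelli lemma they are integrable. Summing over the finitely many pairs gives $\E g<\infty$.
\end{proof}

\subsection{Convex case}
We now prove Theorem~\ref{thConvex}. Topical maps are non-expanding, and $\hat f$ is convex, topical and positively homogeneous.

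\subsubsection{Right and left products}
Since $\|f_n(0)\|\le\rho(f_n)$, the vector $\ell=\liminf y(n)/n$ is bounded. From
\begin{equation}\label{eqrec}
\|y(n+1)-\hat f_{-1}(y(n)\circ\theta^{-1})\|\le\rho(f_{-1})
\end{equation}
we get $\hat f_{-1}(\ell\circ\theta^{-1})\le\ell$.

To prove convergence we may subtract $\rho(f_n)\1$ from $f_n$, so that $y(n)\le0$. Take $\kappa\ge\|\ell\|$ and $w=\ell+\varepsilon\1$. Both inequalities~(\ref{eqtwo}) then hold with $f,\hat f$ in place of $B,\hat B$; the second comes from iterating $f(z+z')\le f(z)+\hat f(z')$. The rest of the proof of Lemma~\ref{lemNeg} applies unchanged. Returning to the original maps, $\frac1ny(n)$ converges a.s.\ to a bounded $L$. By~(\ref{eqrec}),
\begin{equation}\label{eqinv}
L\circ\theta=\hat f_0(L).
\end{equation}

By Egorov's theorem, the convergence is uniform on some event $E$ of positive probability. Let $\tau$ be the last time $l\le n$ with $\theta^l\omega\in E$. Then $\tau/n\to1$ and $x(\tau)=\tau L\circ\theta^\tau+o(n)$. By~(\ref{eqinv}) and Birkhoff's theorem,
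$$\|x(n)-\tau L\circ\theta^n\|\le\|x(\tau)-\tau L\circ\theta^\tau\|+\sum_{\tau\le l<n}\rho(f_l)=o(n).$$
This proves item~1.

\subsubsection{Admissible vectors}
\begin{lem}\label{lemAdm}
Let $w\in\R^d$ satisfy $\hat f_0(w)\le w$ a.s. Then $w$ is admissible if and only if $L\le w$ a.s.
\end{lem}
\begin{proof}
The products of the $f_n^I$ are bounded above by $y(n)$ on $I$. So $L\le w$ implies admissibility.

Conversely, let $w$ be admissible. Set $\psi_i=-e^{-w_i}$ and
$$g^K_n(z)=f_n(z+K\psi)-K\psi-w,\qquad K\ge0.$$
If $r_i(p)>-\infty$, then $p\cdot w\le w_i$. By strict concavity, $p\cdot\psi\le\psi_i$, with equality if and only if $p$ is supported in $I(i)=\{j:w_j=w_i\}$. On a compact set, the maxima of a decreasing sequence of upper semicontinuous functions decrease to the maximum of the limit. Hence, if $z^K$ decreases to $z\in\rma^d$ as $K\to\infty$, then $g_n^K(z^K)_i$ decreases to $f_n^{I(i)}(z|_{I(i)})_i-w_i$.

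Let $Y^K(m)=g^K_{-1}\circ\dots\circ g^K_{-m}(0)$ and $e_m^K=\frac1m\max_iY_i^K(m)^+$. As $K\to\infty$, $e_m^K$ decreases to a limit $e_m^\infty$. Since $\gamma^{I(i)}\le w_i$, we have $e^\infty_m\to0$ a.s. Also $e_m^K\le\|w\|+\frac1m\sum_{l=1}^m\rho(f_{-l})$, and these bounds are uniformly integrable. So, given $\varepsilon>0$, we can choose $m$ and then $K$ such that $e=e_m^K$ has $\E e<\varepsilon$.

Let $v=\frac1m\sum_{l=0}^{m-1}Y^K(l)$. By convexity,
$$g^K_{-1}(v\circ\theta^{-1})\le v+\tfrac1mY^K(m)\le v+e\1.$$
So $z=v+K\psi$ satisfies $f_{-1}(z\circ\theta^{-1})\le z+w+e\1$. Iterating, and using $\hat f_n(w)\le w$, we obtain
$$f_{-1}\circ\dots\circ f_{-n}(z\circ\theta^{-n})\le z+nw+\sum_{l<n}e\circ\theta^{-l}\,\1.$$
The left side differs from $y(n)$ by at most $\|z\|\circ\theta^{-n}$, which is $o(n)$ in probability. Thus $L\le w+\varepsilon\1$, and we let $\varepsilon\to0$.
\end{proof}

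By Lemma~\ref{lemAdm}, the set of admissible vectors is closed, bounded below and stable under minima. It contains $t\1$ for large $t$. So it has a least element $\chi$, which proves item~2.

\subsubsection{The criterion}
If $\frac1nx(n)$ converges a.s., its limit is deterministic, as in Section~\ref{secNec}, and it equals $L$. By~(\ref{eqinv}) and Lemma~\ref{lemAdm}, $L=\chi$ and $\hat f_0(\chi)=\chi$.

Conversely, assume that $\hat f_0(\chi)=\chi$ a.s. Set $D=\chi-L\ge0$ and $\delta=\max_iD_i$. By~(\ref{eqinv}), $\delta\circ\theta\le\delta$, so $\delta$ is constant. By item~1, it suffices to prove that $\delta=0$. Suppose that $\delta>0$.

Let $i_n$ be the first index that maximises $\chi_i-\frac1nx_i(n)$. By item~1, $D_{i_n}\circ\theta^n\to\delta$ a.s. Let $\Phi_n$ be coordinate $i_n$ of $\hat f_{n-1}\circ\dots\circ\hat f_0$. This function is convex, and its subgradients are probability vectors. So there is a first index $j_n$ such that
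$$\Phi_n(\chi+te_{j_n})\ge\chi_{i_n}+t/d\quad\text{for all }t\ge0,$$
where $(e_j)$ is the standard basis. This index is measurable with respect to the future. Since $L\ge\chi-\delta\1+(\delta-D_{j_n})e_{j_n}$ and $\Phi_n(L)=L_{i_n}\circ\theta^n$, we get
$$\delta-D_{j_n}\le d\,(\delta-D_{i_n}\circ\theta^n)\to0.$$
The smallest value $J$ taken infinitely often by $j_n$ therefore satisfies $D_J=\delta$ a.s. Now $J$ depends on the future and $D$ on the past. By qualitative independence, the deterministic set $I=\{j:D_j=\delta\text{ a.s.}\}$ is nonempty.

For $j\in I$, equation~(\ref{eqinv}) gives $\hat f_0(L)_j=\chi_j-\delta$. Let $z$ be in the support of the law of $L$. For every $\varepsilon>0$, the future event $\{|\hat f_0(z)_j-\chi_j+\delta|>\varepsilon\}$ is a.s.\ disjoint from the past event $\{\|L-z\|<\varepsilon\}$, so it is null. Hence $\hat f_0(z)_j=\chi_j-\delta$ a.s. As $\E L$ is a finite convex combination of such points $z$, we have $\hat f_0(\E L)_j\le\chi_j-\delta$ a.s.

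Let $\delta'=\max_{j\notin I}\E D_j$, with $\delta'=0$ if $I=[d]$. Then $0\le\delta'<\delta$. Define $w_j=\chi_j-(\delta-\delta')$ for $j\in I$, and $w_j=\chi_j$ otherwise. Then
$$L\le w\le\chi\qquad\text{and}\qquad w\le\E L+\delta'\1.$$
The bound $w\le\chi$ gives $\hat f_0(w)_j\le w_j$ for $j\notin I$, and the last bound gives it for $j\in I$. By Lemma~\ref{lemAdm}, $w$ is admissible. This contradicts the minimality of $\chi$ and proves item~3.

\end{document}
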